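\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\B}{\mathbb B}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\sT}{\mathsf T}
\newcommand{\ue}{\underline e}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\LS}{\mathrm{LS}}
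\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\abc}{\mathrm{abc}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Zenh}{\check Z_{\mathrm{enh}}}
\newcommand{\Dmod}{\operatorname{D-mod}}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Poinc}{Poinc}
\DeclareMathOperator{\Whit}{Whit}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The constant sheaf via a maximum principle]{Lafforgue's formula for the constant sheaf\\ via a maximum principle}
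\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki recently determined where the geometric Langlands equivalence sends local systems on $\Bun_G$, proving a formula predicted by V.~Lafforgue. We give a more elementary proof. Lafforgue's sheaf is filtered by Eisenstein series, and it is also a colimit of coherent sheaves. These two descriptions bound its automorphic stalks from below and from above, and a maximum principle for Hecke functors then identifies it.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $e$ of characteristic zero, a smooth connected projective curve $X$ over $e$ with a square root of $\omega_X$, and a connected reductive group $G$ with dual group $\check G$. The papers \cite{GLC1,GLC2,GLC3,GLC4,GLC5} construct an equivalence
\[
\bL_G\colon\Dmod(\Bun_G)\simeq\IndCoh_{\Nilp}(\LS_{\check G}).
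\]
V.~Lafforgue predicted its value on $\omega_{\Bun_G}$, and Suzuki \cite{Suzuki} proved the prediction. We give another proof, which comes down to bounding the degrees of stalks.

\subsection{Lafforgue's formula}
Suppose for the moment that $\check\rho$ is a cocharacter of $\check G$. Let $\check N\subset\check G$ be a maximal unipotent subgroup with a non-degenerate character. Together with the trace map $\LS_{\bG_a}=\mathrm C_{\dR}(X)[1]\to e[-1]=\Omega\bA^1$, these data give morphisms
\[
\LS_{\check G}\xleftarrow{\ \iota\ }\LS_{\check N}/\check\rho(\bG_m)\xrightarrow{\ \Sigma\ }\Omega\bA^1/\bG_m .
\]
The skyscraper sheaf $e$ on $\Omega\bA^1/\bG_m$ has a canonical map $\xi\colon e\to e(1)[2]$. Following \cite{BZSV,Suzuki}, put
\[
\exp^{\spec}:=\colim\big(e\xrightarrow{\xi}e(1)[2]\xrightarrow{\xi}e(2)[4]\to\cdots\big),\qquad
\Poinc^{\spec}:=\Psi\,\iota_*\Sigma^!(\exp^{\spec}).
\]
Here $\Psi$, which is left implicit in \cite{Suzuki}, is the right adjoint of the inclusion $\IndCoh_{\Nilp}\subset\IndCoh$.

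\begin{thm}[Suzuki]\label{thm:intro}
We have $\bL_G(\omega_{\Bun_G})\simeq\Poinc^{\spec}$. Up to a shift, $\bL_G$ identifies compactly supported cohomology of $\Bun_G$ with the functional Serre dual to $\Poinc^{\spec}$.
\end{thm}

We prove the general forms \cite[Theorems 4.4 and 4.5]{Suzuki}, in which $G$ is arbitrary and $\omega_{\Bun_G}$ is replaced by the functor of pullback from the abelianization. They are Theorems~\ref{thm:main} and~\ref{thm:dual} below. In the second, the explicit shift we obtain differs in general from the printed one; see the final remark.

\subsection{Relation to earlier work}
Suzuki first shows that $\bL_G^{-1}(\Poinc^{\spec})$ is lisse. This rests on an estimate of coherent singular support, the compatibility of $\bL_G$ with derived Satake, F{\ae}rgeman's description of maximally anti-tempered D-modules \cite{Fae}, and the theory of restricted local systems \cite{AGKRRV}. He then matches constant terms, using the contraction principle on one side and a second singular support computation on the other. When the center of $\check G$ is disconnected he also appeals to \cite[\S8]{GLC5}.

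We invoke none of this, although several of these results go into the construction of $\bL_G$ itself. Our main argument needs three properties of the equivalence: it commutes with Hecke functors, it commutes with Eisenstein series, and its amplitude is bounded on the right.

Several ideas are borrowed. The Hecke filtration of Lemma~\ref{lem:Pi}(c) appears as a consistency check in \cite[\S6.1]{Suzuki}. The closing formal steps (restriction to $\Bun_T$, convolution with the center, and duality) also follow \cite{Suzuki}, and we include their proofs. The principle that Hecke invariance forces local constancy underlies \cite{Beraldo,Fae}. Lemma~\ref{lem:max} is a version of it for a single constructible sheaf.

\subsection{Outline of the proof}
Let $\cF$ be $\bL_G^{-1}(\Poinc^{\spec})$, shifted so that it ought to be the constant sheaf in degree $0$.
\begin{enumerate}
\item The sheaf $\exp^{\spec}$ is filtered by twists of the dualizing sheaf, so $\cF$ is filtered by Eisenstein series. Its stalk at a bundle is therefore assembled from the compactly supported cohomology of spaces of Borel reductions, and lies in degrees $\ge0$. For a very unstable bundle, all reductions but one move in large unipotent orbits, so the stalk equals $e$ in a long range of degrees. This is analogous to the congruence $\#(G/B)(\mathbb F_q)\equiv1\bmod q$.
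\item The object $\cF$ is also a colimit of objects coming from coherent sheaves. These satisfy a linear recursion whose coefficients are Hecke functors, which bounds the stalks of $\cF$ uniformly from above.
\item Hence $\cF$ has a top cohomology sheaf. It equals its own Hecke average, so it is locally constant. By (1) it has rank one and sits in degree $0$, and then it is all of $\cF$.
\end{enumerate}
The results we quote are listed in \S\ref{sec:prelim}. In \S\ref{sec:laf} we state the general theorems and write down the two descriptions of $\cF$. Steps (1) and (2) occupy \S\ref{sec:stalks}, and step (3) is in \S\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item The genus of $X$ is $g$, and $\delta_K=(g-1)\dim K$ for a group $K$. The center of $\check G$ is $\check Z$, and $\delta_Z=(g-1)\dim\check Z$.
\item We fix Borel subgroups $B=TN$ and $\check B=\check T\check N$, and put $\Lambda=X_*(T)=X^*(\check T)$. The simple coroots $\alpha_i$, $i\in I$, define the order $\le$ on $\Lambda$. The quotient of $\Lambda$ by their span is $\pi_1(G)=X^*(\check Z)$.
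\item The sums of the positive coroots and of the positive roots of $G$ are $2\rho$ and $2\check\rho$. We put $|\lambda|=\langle2\check\rho,\lambda\rangle$ and $\theta=(2g-2)\rho$.
\item The line bundle on a classifying stack given by the character $-\lambda$ is $\cO(\lambda)$. For a point $\sigma$ of $\LS_{\check T}$, let $\cS^\lambda_\sigma\in\IndCoh(\LS_{\check T})$ be the direct image of $\cO(\lambda)$ under $\sigma\colon\B\check T\to\LS_{\check T}$. We define $\cS_\sigma^\kappa\in\IndCoh(\LS_{\check Z})$ for $\kappa\in\pi_1(G)$ in the same way. Thus $\cS_\sigma=\bigoplus_\kappa\cS^\kappa_\sigma$ is the direct image of $e$ from a point.
\item We write $\Bun_G\xleftarrow{\pp}\Bun_B\xrightarrow{\qq}\Bun_T$ and $\LS_{\check G}\xleftarrow{\check\pp}\LS_{\check B}\xrightarrow{\check\qq}\LS_{\check T}$. The restriction of $\pp$ to bundles of degree $\mu$ is $\pp^\mu$.
\item \emph{Built from} means ``a finite iterated extension of.''
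\end{itemize}

\subsection{Constructible sheaves and Hecke functors}\label{subsec:hecke}
Call a D-module \emph{constructible} if it is bounded with regular holonomic cohomology on each quasi-compact open. We treat such objects as complexes of constructible sheaves, by Riemann--Hilbert and the Lefschetz principle. Stalks are $*$-stalks, and $\ue$ is the constant sheaf, so $\omega_{\Bun_G}=\ue[2\delta_G]$. The symbols $\cH^k$ and $\tau^{<k}$ refer to the \emph{ordinary} t-structure, for which stalks are exact (cf.\ \cite{Kashiwara}). On a quasi-compact open it differs from the D-module t-structure by a bounded amount. It therefore extends to locally bounded below objects with regular holonomic cohomology.

For a finite-dimensional representation $V$ of $\check G$ and $x\in X(e)$, let $\sT_{V,x}$ be the Hecke functor. Its right adjoint is $\sT_{V^*,x}$. Let $d_V=d_{V^*}$ be the maximum of $|\mu|$ over the weights $\mu$ of $V$.

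If $V$ is irreducible and $\cB$ is constructible, then $\sT_{V,x}\cB=\bar h_{1!}(\mathrm{IC}\otimes\bar h_2^*\cB)$ for a correspondence $(\bar h_1,\bar h_2)$ whose fibers are Schubert varieties of dimension $d_V$. On its open stratum, the projections $h_1,h_2\colon\Hck_{V,x}\to\Bun_G$ are smooth with irreducible fibers, and $\mathrm{IC}=\ue[d_V]$. Any other stratum has fibers of dimension $d'\le d_V-2$, and there $\mathrm{IC}$ lies in degrees $[-d_V,-d']$. This has two consequences.
\begin{enumerate}[(H1)]
\item For any $V$, if $\cB$ has stalks in degrees $>k$, then $\sT_{V,x}\cB$ has stalks in degrees $>k-d_V$.
\item For irreducible $V$, if $\cB$ has stalks in degrees $\le k$, then $\cH^{k+d_V}(\sT_{V,x}\cB)\simeq R^{2d_V}h_{1!}\,h_2^*\cH^k(\cB)$. Indeed, the boundary strata contribute only in degrees $\le k+d_V-2$.
\end{enumerate}

\subsection{Compact objects}
We use one standard fact about each side.
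\begin{enumerate}[(C1)]
\item A compact object of $\Dmod(\Bun_G)$ is the $!$-extension of a bounded complex from a quasi-compact open \cite[\S2]{DG2}.
\item Homogeneous generators of $\Sym(\check{\mathfrak g})^{\check G}$, of degrees $n_1,\dots,n_r>0$, act on $\IndCoh(\LS_{\check G})$ by natural maps $f_i\colon\cP\to\cP[2n_i]$. An object $\cP$ lies in $\IndCoh_{\Nilp}$ if and only if $\cP[f_i^{-1}]=0$ for all $i$. If it is moreover coherent, it is compact. See \cite[\S\S9--11]{AG}, and also \cite{EY}.
\end{enumerate}

\subsection{Properties of the Langlands functor}
For a $\check T$-local system $\sigma$, let $\cE_\sigma$ be the multiplicative rank one local system on $\Bun_T$ given by class field theory. Then $\bL_T$ sends $\cE_\sigma[2\delta_T]|_{\Bun_T^\lambda}$ to $\Psi(\cS^\lambda_\sigma)$.
\begin{enumerate}[(L1)]
\item The functor $\bL_G$ intertwines $\sT_{V,x}$ with tensoring by $\mathrm{ev}_x^*V$ \cite[\S1]{GLC1}.
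\item Some shift of $\bL_G$ is right t-exact \cite[\S2]{GLC1}. By adjunction, some shift of $\bL_G^{-1}\Psi$ is left t-exact.
\item Let $t$ be translation by the $T$-bundle $\rho(\omega_X)^{-1}$, of degree $-\theta$. For $\cM\in\Dmod(\Bun_T^\lambda)$,
\[
\bL_G^{-1}\check\pp_*\check\qq^*\bL_T(\cM)\simeq\pp_!\qq^*t_*\cM\,\big[2\delta_N+2|\theta|-|\lambda|\big].
\]
This is \cite[Theorem 14.2.2]{GLC3} for $B^-$, conjugated by $w_0$. The fibers of $\qq$ in degree $\mu$ have dimension $\delta_N-|\mu|$, and the shift is the sum of these dimensions for $\mu=\lambda-\theta$ and $\mu=-\theta$.\footnote{As a check on the signs, $\Gamma(\LS_{\check B},\check\qq^*\cS^\lambda_\sigma)$ and the first Whittaker coefficient of an Eisenstein series of degree $\lambda-\theta$ both vanish unless $\lambda\le0$.}
\end{enumerate}
The next two properties are used only for the formal steps in \S\ref{subsec:formal}.
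\begin{enumerate}[label=(L\arabic*),start=4]
\item For $\cN\in\Dmod(\Bun_{G_{\ab}})$, the functor $\bL_G$ intertwines $!$-tensoring by the pullback of $\cN$ with convolution by $\bL_{G_{\ab}}(\cN)\in\QCoh(\LS_{\check Z^\circ})$, naturally in $\cN$. This is \cite[Proposition 2.1.6]{GLC5} for $G\to G_{\ab}\times G$.
\item Identify $\IndCoh_{\Nilp}(\LS_{\check G})$ with its dual by Serre duality. Then $\bL_G^{-1}\simeq\tau_G\circ\Mir\circ\bL_G^\vee$ up to a shift. Here $\tau_G$ is the Chevalley involution and $\Mir$ is the functor with kernel $\Delta_!\ue$. See \cite[\S16]{GLC3} and \cite[\S1.1]{Lin}.
\end{enumerate}

\section{Lafforgue's formula in general}\label{sec:laf}

\subsection{The statement}
We recall the definitions of \cite[\S\S3--4]{Suzuki}. Let $\Zenh=\check T\times_{\check T/\check Z}\bG_m$, where $\bG_m$ maps by $\check\rho$. The groups $\Zenh$ and $\Zenh\ltimes\check N$ are extensions of $\bG_m$ by $\check Z$ and $\check Z\check N$, so $\bG_m$ acts on $\LS_{\check Z}$ and $\LS_{\check Z\check N}$. As before we get
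\[
\LS_{\check G}\xleftarrow{\ \iota\ }\LS_{\check Z\check N}/\bG_m\xrightarrow{\ \Sigma\ }(\LS_{\check Z}\times\Omega\bA^1)/\bG_m .
\]
For $\cM\in\IndCoh(\LS_{\check Z})$, write its direct image on $\LS_{\check Z}/\bG_m$ as $\bigoplus_n\cM_n$, where $(2\check\rho(z),z^2)\in\Zenh$ acts on $\cM_n$ by $z^{-n}$. Then $\cM_n(1)\simeq\cM_{n+2}$. With the shearing written out, the exponential functor is
\[
\exp^{\spec}(\cM)=\bigoplus_{n=0,1}\colim\big(0_*\cM_n[n]\xrightarrow{\xi}0_*\cM_{n+2}[n+2]\xrightarrow{\xi}\cdots\big),
\]
where $0$ is the zero section. Put $\Poinc^{\spec}(\cM)=\Psi\iota_*\Sigma^!\exp^{\spec}(\cM)$. The object of the introduction is $\Poinc^{\spec}(\cS_{\triv})$.

Let $\sing$ be the Serre dual of the restriction of $\exp^{\spec}$ to $\QCoh(\LS_{\check Z})$. Since $f_*$ and $f^!$ are dual \cite[Proposition 4.4.11]{DG1}, the functor
\[
\Whit^{\spec}=\sing\circ\,\Sigma_*\iota^!\colon\IndCoh_{\Nilp}(\LS_{\check G})\to\QCoh(\LS_{\check Z})
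\]
is dual to $\Poinc^{\spec}$.

On the automorphic side let $G_{\abc}=G/[G,G]^{\mathrm{sc}}$, and let $\pi\colon\Bun_G\to\Bun_{G_{\abc}}$ be the projection. Choose a splitting $\check Z=\check Z^\circ\times\Gamma$. Then $\Bun_{G_{\abc}}$ is the product of $\Bun_{G_{\ab}}$ and a stack of gerbes with finite band. The equivalence
\[
\bL_{\abc}\colon\Dmod(\Bun_{G_{\abc}})\simeq\QCoh(\LS_{\check Z})
\]
is defined as the tensor product of $\bL_{G_{\ab}}$ with the finite Fourier transform given by Poincar\'e duality on $X$. Thus, for a $\Gamma$-local system $\sigma$, the sheaf $\cE_\sigma$ descends to a local system of finite order on $\Bun_{G_{\abc}}$, and $\bL_{\abc}^{-1}\Psi(\cS_\sigma^\kappa)$ is $\cE_\sigma\otimes\omega$ on the component $\kappa$. We also write $\cE_\sigma$ for its pullback to $\Bun_G$.

\begin{thm}\label{thm:main}
There is an isomorphism of functors $\bL_G\circ\pi^!\simeq\Poinc^{\spec}\circ\,\bL_{\abc}$.
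\end{thm}

\begin{thm}\label{thm:dual}
There is an isomorphism of functors
\[
\bL_{\abc}\circ\pi_!\simeq\Whit^{\spec}\circ\,\bL_G\,\big[2(\delta_G-\delta_N+|\theta|-\delta_Z)\big].
\]
\end{thm}

\subsection{Two descriptions of the Poincar\'e sheaf}
Fix a $\Gamma$-local system $\sigma$; for the constant sheaf, take $\sigma$ trivial. Put
\[
\cF:=\bL_G^{-1}\Poinc^{\spec}(\cS_\sigma)[-2\delta_G]=\bigoplus_{\kappa\in\pi_1(G)}\cF^\kappa,
\]
where $\cF^\kappa$ comes from $\cS^\kappa_\sigma$. Our goal is to show that $\cF\simeq\cE_\sigma$.

It pays to divide by all of $\check T$. As $\sigma$ is central, the base change of $\check\qq$ along $\sigma\colon\B\check T\to\LS_{\check T}$ is $\LS_{\check N}/\check T$. Identify $\check N/[\check N,\check N]$ with $\bA^I$ so that our character is the sum of the coordinates. We obtain
\[
\LS_{\check G}\xleftarrow{\ \bar\iota\ }\LS_{\check N}/\check T\xrightarrow{\ \bar\Sigma\ }\Omega\bA^I/\check T,
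\qquad
\Pi:=\bL_G^{-1}\Psi\,\bar\iota_*\bar\Sigma^![-2\delta_G].
\]
The map $\bar\iota$ is proper, since $\check\pp$ is. The map $\bar\Sigma$ is quasi-smooth, since $\LS_{\check N}\to\LS_{\bG_a}^I$ is quasi-smooth and $\LS_{\bG_a}\to\Omega\bA^1$ is smooth. Hence $\bar\iota_*\bar\Sigma^!$ preserves coherence.

On $\Omega\bA^I/\check T$ let $e_\lambda=e\otimes\cO(\lambda)[|\lambda|]$, and let $\omega_\lambda$ be the $!$-pullback of $\cO(\lambda)[|\lambda|]$ from $\B\check T$. The $e_\lambda$ are compact generators. The Ext-algebra of $e$ on $\Omega\bA^I$ is a polynomial ring on classes $\xi_i$ of degree $2$ and weight $\alpha_i$. So $\RHom(e_\mu,e_\lambda)$ is spanned by one monomial, in degree $0$, if $\mu\le\lambda$, and vanishes otherwise. These monomials make $\lambda\mapsto e_\lambda$ a diagram indexed by $(\Lambda,\le)$. This poset is a disjoint union of filtered posets, one for each $\kappa$.

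\begin{lemma}\label{lem:two}
Let $\bE=\colim_{\lambda\in\Lambda}e_\lambda$. Then $\cF\simeq\Pi(\bE)$. Moreover $\bE=\colim_{n\in\mathbb Z}\bE_n$, where $\bE_n$ lies in degrees $\ge-n$ and the cone of $\bE_{n-1}\to\bE_n$ is $\bigoplus_{|\lambda|=n}\omega_\lambda$. All of this respects the decomposition by $\kappa$.
\end{lemma}

\begin{proof}
Consider the sum map and the projection
\[
\Omega\bA^1/\Zenh\xleftarrow{\ s\ }\Omega\bA^I/\Zenh\xrightarrow{\ a\ }\Omega\bA^I/\check T .
\]
For a character $\chi$ of $\Zenh$, let $|\chi|$ be its pairing with $z\mapsto(2\check\rho(z),z^2)$, and define $e_\chi$ and $\omega_\chi$ on $\Omega\bA^1/\Zenh$ as above. By definition, $\exp^{\spec}(\cS_\sigma)$ is the direct image of $\colim_\chi e_\chi$, the colimit being taken along $\xi$. Base change gives $\cF\simeq\Pi(a_*s^!\colim_\chi e_\chi)$.

The left adjoint $s_*a^*$ of $a_*s^!$ sends $e_\lambda$ to $e_\chi$, where $\chi$ is the restriction of $\lambda$, and it sends every $\xi_i$ to $\xi$. This yields a map $\bE\to a_*s^!\colim_\chi e_\chi$. Each functor $\RHom(e_\mu,-)$ turns it into the identity of $e$, so it is an isomorphism.

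Now put $\bE_n=a_*s^!\bigoplus_{|\chi|\in\{n-1,n\}}e_\chi$. It lies in degrees $\ge-n$ because $s^!$ and $a_*$ are left t-exact. The cone of $\xi\colon e_\chi(-1)[-2]\to e_\chi$ is $\omega_\chi$, and $a_*s^!\omega_\chi$ is the sum of the $\omega_\lambda$ over all $\lambda$ restricting to $\chi$.
\end{proof}

\begin{lemma}\label{lem:Pi}
Put $\cQ_\lambda=\Pi(e_\lambda)$, and let $x\in X(e)$.
\begin{enumerate}[(a)]
\item The functor $\Pi$ preserves colimits, and some shift of it is left t-exact.
\item We have $\Pi(\omega_\lambda)\simeq\cE_\sigma\otimes\pp_!^{\lambda+\theta}\ue$.
\item For irreducible $V$, the object $\sT_{V,x}\cF$ is built from one copy of $\cF[-d_V]$ and copies of $\cF[-d']$ with $d'\le d_V-2$.
\item For $V$ irreducible of highest weight $2\rho$, the object $\cQ_\lambda$ is built from
\[
\sT_{\wedge^jV,x}(\cQ_{\lambda-2j\rho})\,[\,jd_V+j-1\,],\qquad1\le j\le\dim V.
\]
\end{enumerate}
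\end{lemma}

\begin{proof}
Part (a) follows from (L2).

For (b), base change gives $\bar\iota_*\bar\Sigma^!\omega_\lambda=\check\pp_*\check\qq^!\cS_\sigma^\lambda[|\lambda|]$. The functor $\Psi\check\pp_*\check\qq^!$ factors through $\Psi\colon\IndCoh(\LS_{\check T})\to\QCoh(\LS_{\check T})$, because its dual $\check\qq_*\check\pp^!$ sends $\IndCoh_{\Nilp}$ to $\QCoh$ \cite[\S12.1]{GLC3}. The relative tangent complex of $\check\qq$ is $\mathrm C_{\dR}(X,\check{\mathfrak n})[1]$, to which each root contributes rank $2g-2$. Taking its determinant,
\begin{equation}\label{eq:det}
\check\qq^!\simeq\check\qq^*(-\otimes\ell)[2\delta_N]
\end{equation}
for a line bundle $\ell$ on $\LS_{\check T}$ that restricts to $\cO(2\theta)$ on $\B\check T$. Now (L3), in degree $\lambda+2\theta$, gives the asserted object with the shift
\[
2\delta_T+(2\delta_N-|\lambda|)+2\delta_N+|\lambda|-2\delta_G=0 .
\]

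For (c) and (d), let $W$ be a representation of $\check B$, and define $\Pi_W$ like $\Pi$, but tensoring with $\mathrm{ev}_x^*W$ before applying $\bar\iota_*$. This is exact in $W$. If $W$ extends to $\check G$, then $\Pi_W=\sT_{W,x}\Pi$ by (L1) and the projection formula. Twisting $W$ by $\cO(\mu)$ amounts to twisting the argument, and
\[
e_\lambda\otimes\cO(\mu)=e_{\lambda+\mu}[-|\mu|],\qquad\bE\otimes\cO(\mu)\simeq\bE[-|\mu|].
\]
So (c) follows from a $\check B$-stable flag in $V$. Likewise (d) follows from the Koszul complex of the $\check B$-equivariant surjection $V\to\cO(2\rho)$, which shows that $\cO$ is built from the $\wedge^jV\otimes\cO(-2j\rho)[j-1]$ with $j\geq 1$.
\end{proof}

\section{Estimates on stalks}\label{sec:stalks}

\subsection{From below}
Here we use the filtration by the $\bE_n$.

\begin{prop}\label{prop:lower}
\leavevmode
\begin{enumerate}[(a)]
\item The object $\cF$ is locally bounded below with regular holonomic cohomology, and its stalks lie in degrees $\ge0$. The summand $\cF^\kappa$ lives on the component $\Bun_G^\kappa$.
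\item Let $m\ge1$, and suppose $\langle\check\alpha,\nu\rangle\ge m+g$ for every simple root $\check\alpha$. Then $\tau^{<2m}u^*\cF\simeq u^*\cE_\sigma$, where $u\colon\Bun_T^\nu\to\Bun_G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subset\Bun_G$ be a quasi-compact open. The degree $\mu$ of a $B$-reduction is bounded above by the Harder--Narasimhan coweight. So for each $n$, only finitely many $\pp^\mu_!\ue$ with $|\mu|>n$ are nonzero on $U$. By Lemmas~\ref{lem:two} and~\ref{lem:Pi}(b), the cone of $\Pi(\bE_n)\to\cF$ is built, over $U$, from the objects $\cE_\sigma\otimes\pp^\mu_!\ue$ with $|\mu|>n+|\theta|$, each taken once. By Lemma~\ref{lem:Pi}(a), this cone agrees with $\cF$ below any given degree once $n\ll0$. Each $\pp^\mu_!\ue$ is constructible, has stalks in degrees $\ge0$, and lives on the component of $\mu$. This proves (a).

For (b), take $U$ containing the image of $u$. Since $2m\ge2$, it suffices to show that $\tau^{<2m}u^*\pp^\mu_!\ue$ is $\ue$ for $\mu=\nu$ and zero otherwise.

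The fiber of $\pp$ over a $T$-bundle $b$ is the space of sections of the $b$-twist of $G/B$. Stratify it by the Bruhat cell $BwB/B$ that contains the generic value of the section. The stratum $w=1$ is closed and consists of the tautological section, which has degree $\nu$. As $b$ varies, it contributes $\ue$.

If $w\ne1$, choose a simple root $\check\alpha$ with $w^{-1}\check\alpha<0$. The homomorphism from $N$ onto the root subgroup $N_{\check\alpha}$ kills $N\cap wNw^{-1}$, so $N_{\check\alpha}$ acts freely on $BwB/B$. Therefore the vector group $H^0(X,\check\alpha(b))$ acts freely on the stratum $w$, preserving degrees. This group has dimension at least $m$. In each degree the stratum is thus a finite disjoint union of locally closed subvarieties of the form $\bA^m\times Y$, and it has no compactly supported cohomology below degree $2m$.
\end{proof}

\subsection{From above}
Here we use the coherent sheaves $e_\lambda$.

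\begin{prop}\label{prop:upper}
There is an integer $k$ such that all stalks of $\cF$ lie in degrees $\le k$.
\end{prop}

\begin{proof}
Say that $\cM\in\Dmod(\Bun_G)$ has \emph{level $\le k$} if $\RHom(\cM,\cB)$ lies in positive degrees for every constructible $\cB$ with stalks in degrees $>k$. This condition is stable under colimits and extensions. By (H1) and adjunction, $\sT_{V,x}$ raises the level by at most $d_V$. By (C1), compact objects have finite level. Testing against $\cB=b_*e[-k-1]$ for points $b$ of $\Bun_G$, we see that it suffices to show that $\cF$ has finite level.

First, each $\cQ_\lambda$ has finite level. Indeed, $\cQ_\lambda=\bL_G^{-1}\Psi(\cP)$ with $\cP$ coherent. By (C2), $\Psi$ is the composite of the functors $\colim_n\fib(f_i^n)$, and $\fib(f_i^n)$ is built from the $\fib(f_i)[2n_ij]$ with $0\le j<n$. So $\Psi(\cP)$ is obtained by colimits and extensions from the objects $\cK[j]$, $j\ge0$, where $\cK$ is the iterated fiber of $f_1,\dots,f_r$ on $\cP$. By (C2) again, $\cK$ is a compact object of $\IndCoh_{\Nilp}$. Hence $\bL_G^{-1}\cK$ is compact, and the claim follows.

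Next, fix $\lambda$ in the class $\kappa$, and let $V$ be as in Lemma~\ref{lem:Pi}(d). Choose $k$ so that $\cQ_{\lambda-2j\rho}$ has level $\le k$ for $1\le j\le\dim V$. Since $d_{\wedge^jV}\le jd_V$, that lemma shows by induction that $\cQ_{\lambda+2n\rho}$ has level $\le k$ for all $n\ge0$. The elements $\lambda+2n\rho$ are cofinal in the class $\kappa$, so $\cF^\kappa$ has level $\le k$.

Finally, for a character $\zeta$ of $\check G$, the object $\cF^{\kappa+\zeta}$ is obtained from $\cF^\kappa$ by the Hecke functor of a one-dimensional representation, which does not raise the level. Such $\zeta$ form a subgroup of finite index in $\pi_1(G)$, so a single $k$ works for all $\kappa$.
\end{proof}

\section{Concluding the proof}\label{sec:end}

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $\cA$ be a constructible sheaf on $\Bun_G$, placed in degree $0$. Suppose that $\cA\simeq R^{2d_V}h_{1!}h_2^*\cA$ for every correspondence $\Hck_{V,x}$. Then $\cA$ is a local system of constant rank.
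\end{lemma}

\begin{proof}
Let $U$ be the largest open on which $\cA$ is locally constant; it is dense. Fix $V$ and $x$, put $d=d_V$, and let $f$ be the restriction of $h_1$ to $W=h_2^{-1}(U)$. Then $\cL=h_2^*\cA|_W$ is a local system. The fibers of $h_1$ are irreducible of dimension $d$, so removing proper closed subsets from them does not change $H_c^{2d}$. Hence $\cA\simeq R^{2d}f_!\cL$ on the open set $f(W)$.

As $f$ is smooth, the unit $\cL\to f^!f_!\cL=f^*f_!\cL[2d]$ gives a map
\[
\phi\colon\cL\to f^*\cA .
\]
On stalks it is the projection to the coinvariants of monodromy along the fiber of $f$, so it is surjective. Thus the generic rank of $\cA$ cannot increase when we pass from one component of $\Bun_G$ to another by a Hecke modification. Any component can be reached from any other in this way, so all generic ranks are equal.

It follows that $\ker\phi$ is a subsheaf of a local system that vanishes on a dense open, so it is zero. Therefore $f^*\cA$ is locally constant, and $f(W)\subset U$. In other words, $U$ is stable under all Hecke modifications. Every $G$-bundle on $X$ is generically trivial, so any two are joined by finitely many modifications. Hence $U=\Bun_G$.
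\end{proof}

\subsection{The image of the constant sheaf}

\begin{thm}\label{thm:object}
We have $\cF\simeq\cE_\sigma$. Consequently $\bL_G^{-1}\Poinc^{\spec}(\cS^\kappa_\sigma)\simeq\cE_\sigma\otimes\omega_{\Bun_G^\kappa}$ for each $\kappa$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, $\cF$ is constructible and nonzero, and there is a largest $k\ge0$ with $\cA:=\cH^k(\cF)\ne0$. For irreducible $V$, Lemma~\ref{lem:Pi}(c) gives $\cH^{k+d_V}(\sT_{V,x}\cF)\simeq\cA$. By (H2) and Lemma~\ref{lem:max}, $\cA$ is a local system with no zero stalk.

Apply Proposition~\ref{prop:lower}(b) with $2m>k$, and with $\nu$ in any given class $\kappa$. It forces $k=0$. Hence $\cF=\cA$, and $\cF\otimes\cE_\sigma^{-1}$ is a rank one local system whose pullback to $\Bun_T^\nu$ is trivial.

Over $\mathbb C$, the stack $\Bun_G$ has the homotopy type of the space of maps from $X$ to $BG$ (cf.\ \cite{AB}). Since $\pi_0(G)$ and $\pi_2(G)$ are trivial, the map $\pi_1(\Bun_T^\nu)\to\pi_1(\Bun_G^\kappa)$ is the surjection $H^1(X,\Lambda)\to H^1(X,\pi_1(G))$. So $\cF\otimes\cE_\sigma^{-1}$ is trivial on each component.
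\end{proof}

For trivial $\sigma$ this is the first assertion of Theorem~\ref{thm:intro}.

\subsection{Passing to functors}\label{subsec:formal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The category $\IndCoh(\LS_\Gamma)$ is semisimple. So it suffices to compare $\bL_G^{-1}\Poinc^{\spec}$ and $\pi^!\bL_{\abc}^{-1}\Psi$ on $\cN\boxtimes\cS$ for each simple object $\cS$, naturally in $\cN\in\IndCoh(\LS_{\check Z^\circ})$. We have $\cN\boxtimes\cS=\cN\star\cM$, where $\cM$ is the direct image of $\cS$ under $\LS_\Gamma\to\LS_{\check Z}$. This $\cM$ is a sum of objects $\cS_\sigma^\kappa$, so the two functors agree on it by Theorem~\ref{thm:object}.

The maps $\iota$ and $\Sigma$, and those defining $\exp^{\spec}$, are $\LS_{\check Z^\circ}$-equivariant. Hence $\iota_*\Sigma^!\exp^{\spec}$ commutes with $\cN\star-$. Also $\Psi(\cN\star\cP)=\Psi(\cN)\star\Psi(\cP)$, since the multiplication $\check Z^\circ\times\check G\to\check G$ is a group automorphism followed by a projection. By (L4), naturally in $\cN$,
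\[
\bL_G^{-1}\Poinc^{\spec}(\cN\star\cM)\simeq\big(\bL_{G_{\ab}}^{-1}\Psi\cN\big)\big|^!_{\Bun_G}\otimes^!\pi^!\bL_{\abc}^{-1}\Psi\cM\simeq\pi^!\bL_{\abc}^{-1}\Psi(\cN\boxtimes\cS).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We first ignore shifts. By base change, $\pi_!\circ\Mir$ and $\Mir\circ(\pi^!)^\vee$ both have the kernel $(\mathrm{id},\pi)_!\ue$.\footnote{The left adjoint $\pi_!$ is defined on all D-modules. By \cite{Gai}, pullback to the Ran Grassmannian, a colimit of proper schemes, is fully faithful. Direct image with compact supports from a proper scheme to $\Bun_{G_{\abc}}$ exists, since each component is an abelian variety times classifying stacks of commutative groups.} Property (L5) holds for $\bL_{\abc}$ too, by the case of $G_{\ab}$ and finite Fourier inversion. The map $\pi$ intertwines $\tau_G$ with the inversion $\tau$ of $G_{\abc}$. Dualizing Theorem~\ref{thm:main} therefore gives
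\[
\pi_!\bL_G^{-1}\simeq\tau\,\pi_!\Mir\bL_G^\vee\simeq\tau\Mir\,(\pi^!)^\vee\bL_G^\vee\simeq\tau\Mir\bL_{\abc}^\vee\Whit^{\spec}\simeq\bL_{\abc}^{-1}\Whit^{\spec}.
\]
So $L:=\bL_{\abc}\pi_!\bL_G^{-1}$ is isomorphic to $\Whit^{\spec}[n]$ for some integer $n$.

We find $n$ by testing on one object. Since $L$ is left adjoint to $\Poinc^{\spec}$, we have $\Whit^{\spec}=\bD L\bD$ on compact objects, where $\bD$ is Serre duality. The fiber of $L(\cP)$ at the trivial local system is $c(\cP):=\mathrm C_{\dR,c}(\Bun_G,\bL_G^{-1}\cP)$. Thus, for compact $\cP$,
\[
c(\cP)\simeq c(\bD\cP)^*[2\delta_Z+n].
\]
Let $\ell'$ be a line bundle on $\LS_{\check T}$ that restricts to $\cO(\lambda)$ on $\B\check T$. Since $\qq_!\qq^*=[-2(\delta_N-|\mu|)]$ in degree $\mu$, property (L3) gives $c(\check\pp_*\check\qq^*\ell')=e[|\lambda|]$. Take $\cP=\check\pp_*\cO$, so that $\bD\cP=\check\pp_*\check\qq^*\ell\,[2\delta_T+2\delta_N]$ by \eqref{eq:det}. We get $n=2(\delta_T+\delta_N+|\theta|-\delta_Z)$, which is the stated shift.
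\end{proof}

Taking the fiber at the trivial $\check Z$-local system gives the second assertion of Theorem~\ref{thm:intro}.

\begin{remark}
The shift printed in \cite[Theorem 4.5]{Suzuki} is $2(\delta_G+\delta_N-\delta_Z)$. It agrees with ours exactly when $|\theta|=2\delta_N$, that is, when $g=1$ or every positive root is simple. In the other cases, the test above shows that our value is forced by (L3), which is also the normalization used in \cite{Suzuki}. The difference appears to come from the formula quoted there from \cite[\S1.1.8]{Lin}, where $\Bun_N$ denotes the $\rho(\omega_X)$-twisted stack and the Whittaker sheaf is normalized differently. Theorems~\ref{thm:intro} and~\ref{thm:main} are not affected.
\end{remark}

\end{document}
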